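# A direct proof of the compatibility between the Satake and Bernstein isomorphisms in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a split reductive $p$-adic group, Ollivier proved that a central subalgebra of the mod $p$ pro-$p$ Iwahori–Hecke algebra maps isomorphically onto the spherical Hecke algebra of every weight, compatibly with her inverse Satake isomorphism. We give a short proof in the same generality. It starts from the braid and quadratic relations, the standard decompositions of the group, and the highest weight line. The inverse Satake isomorphism is obtained along the way.

## 1. The theorem

### Notation

Let $\mathfrak F$ be a nonarchimedean local field with integers $\mathfrak O$, uniformizer $\varpi$ and residue field $\mathbb F_q$, and let $k=\overline{\mathbb F}_q$. Let $\mathbf G$ be a split connected reductive group over $\mathfrak O$, with split maximal torus $\mathbf T$ and opposite Borel subgroups $\mathbf{TU}$ and $\mathbf{TU}^-$. Write $G,T,U$ for the groups of $\mathfrak F$-points, and put
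$$K=\mathbf G(\mathfrak O),\qquad U_0=\mathbf U(\mathfrak O),\qquad U_0^-=\mathbf U^-(\mathfrak O).$$
Let $I\subset K$ be the preimage of $\mathbf U(\mathbb F_q)$, and let $T_1=T\cap I$.

Let $\Pi$ be the set of simple roots, $W_0$ the Weyl group, $X=X_*(\mathbf T)$, and $X^+$ the dominant monoid. A *chamber* is a set $D=wX^+$ with $w\in W_0$. A root is called positive or negative on $D$ according to its sign on the regular elements of $D$.

Put $\tilde W=N_G(T)/T_1$ and $\tilde W_0=(N_G(T)\cap K)/T_1$. Let $t_\lambda=\lambda(\varpi^{-1})$, with class $e^\lambda\in\tilde W$. Then $\tilde W=\tilde W_0\ltimes X$. If $\ell$ is the length function, write
$$|\lambda|=\ell(e^\lambda)=\sum_{\alpha>0}|\langle\lambda,\alpha\rangle|.$$

Let $H=\mathbb Z[I\backslash G/I]$, with its basis $(\tau_w)_{w\in\tilde W}$ of characteristic functions. The algebra $H_k=H\otimes k$ acts on the $I$-invariants of a smooth $k$-representation of $G$ by
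$$m h=\sum_{x\in I\backslash G}h(x)\,x^{-1}m.$$

**Bernstein elements.** In $H[q^{\pm1/2}]$ put $\sigma_w=q^{-\ell(w)/2}\tau_w$. Length is additive on a chamber $D$, so $\nu\mapsto\sigma_{e^\nu}$ extends uniquely from $D$ to a homomorphism $\theta_D:X\to H[q^{\pm1/2}]^\times$. Set
$$B_D(\mu)=q^{|\mu|/2}\theta_D(\mu),\qquad z_\lambda=\sum_{\mu\in W_0\lambda}B_{X^+}(\mu)\quad(\lambda\in X^+).$$
These elements lie in $H$, by Lemma 2 below. Let $Z^\circ$ be the intersection of the centre of $H$ with the subring $\bigoplus_{\mu\in X}\mathbb Z B_{X^+}(\mu)$. The statement of Ollivier's theorem presupposes the following result of Bernstein and Vignéras [V0, Theorem 4], which we reprove in the appendix.

> **(Z)** The $z_\lambda$ are central in $H$ and form a $\mathbb Z$-basis of $Z^\circ$.

Let $Z_k^\circ$ be the image of $Z^\circ\otimes k$ in $H_k$.

**Weights.** Let $(\rho,V)$ be an irreducible smooth $k$-representation of $K$, and let $\mathcal H(G,\rho)=\operatorname{End}_G(\operatorname{ind}_K^G\rho)$. For $v'\in V$, let $f_{v'}\in\operatorname{ind}_K^G\rho$ be supported on $K$ with value $v'$ at $1$. Fix a generator $v$ of the line $V^I$ and put $f=f_v$. Then $f$ generates $\operatorname{ind}_K^G\rho$, and
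$$f\tau_u=\chi(\tau_u)f\qquad(u\in\tilde W_0)$$
for a character $\chi$ of $k[I\backslash K/I]$.

Let $\Pi_\chi$ be the set of $\alpha\in\Pi$ such that $\chi$ is trivial on $\alpha^\vee(\mathbb F_q^\times)$ and $\chi(\tau_{n_\alpha})=0$, where $n_\alpha$ lifts $s_\alpha$. Let $w_\chi$ be the longest element of $\langle s_\alpha:\alpha\in\Pi_\chi\rangle$, and put $D_\chi=w_\chi X^+$. A simple root is negative on $D_\chi$ exactly when it lies in $\Pi_\chi$. Our $B_{X^+}$ and $B_{D_\chi}$ are Ollivier's $\mathcal B_C^+$ and $\mathcal B^+_{F_\chi}$.

**Theorem 1** (Ollivier [O1, Theorems 1.1 and 4.3]). *The formulas*
$$b(\lambda)=z_\lambda,\qquad R(z)f=fz,\qquad \mathcal T(\lambda)f=fB_{D_\chi}(\lambda)$$
*define isomorphisms of $k$-algebras*
$$b:k[X^+]\to Z_k^\circ,\qquad R:Z_k^\circ\to\mathcal H(G,\rho),\qquad \mathcal T:k[X^+]\to\mathcal H(G,\rho),$$
*and $R\circ b=\mathcal T$.*

### Previous proofs and what is new

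Beyond (Z), Ollivier's proof has four main ingredients. We quote none of them.

| Ingredient of [O1] | Replacement here |
|---|---|
| The comparison $\mathcal H(G,\rho)\cong\operatorname{End}_{H_k}((\operatorname{ind}_K^G\rho)^I)$, proved with Cabanes' equivalence of categories [O2, Corollary 3.14] | One $I$-invariant linear form on $V$ (Step 1) |
| Torsion-freeness of $\operatorname{ind}_K^G\rho$ over $\mathcal H(G,\rho)$ [H2, Corollary 6.5] | The first factor of a telescoping product (Step 2) |
| Bijectivity of $\mathcal T$, proved by analysing the Hecke module induced from $\chi$ [O2, Theorem 4.11] | Evaluation at the points $t_\mu$ (Step 3) |
| Independence of $z_\lambda$ of the chamber, proved with an involution and Hecke algebras of Levi subgroups [O1, Lemma 3.4] | Conjugation by one element (Lemma 3) |

Vignéras [V3] extended the theorem to non-split groups and special parahoric subgroups, building on the alcove-walk theory of [V1, V2]. Her treatment also includes a study of $(\operatorname{ind}_K^G\rho)^I$ as a Hecke module. Our comparison with it concerns this overall plan, and we treat only split groups.

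Abe, Herzig and Vignéras [AHV] obtained an explicit inverse Satake formula in general. Cass [C] treated the Iwahori analogue for the trivial weight geometrically, in equal characteristic and under further hypotheses.

The contribution of this note is the proof. It never determines the module $(\operatorname{ind}_K^G\rho)^I$ or its endomorphisms, so it needs no comparison theorem. It also uses no Satake theorem, Levi subgroups, distinguished coset representatives or Bruhat order.

Several individual ideas are known, and we prove each in the form needed:

- Lemma 2 is the alcove-walk factorization of Haines, Ram and Görtz (see [Ha, G, S, V1], and compare [O1, Lemma 2.4]). We claim no priority for it or for its use in Step 2.
- Schmidt [S] observed that centrality and independence of the chamber are equivalent.
- The first half of Step 3 adapts an argument of Herzig [H1]. Evaluation on dominant elements is also used in [AHV].

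The proof occupies §§3–4. Section 5 derives two further known results from the same lemmas.

## 2. Standard facts

**Lengths.** An affine root $(\alpha,m)$ is positive if $m>0$, or if $m=0$ and $\alpha>0$. The action of $\tilde W$ is
$$ue^\lambda(\alpha,m)=(u\alpha,\ m-\langle\lambda,\alpha\rangle),$$
and $\ell(w)$ counts the positive affine roots that $w$ makes negative. Put $\varepsilon(\beta)=0$ for $\beta>0$ and $\varepsilon(\beta)=1$ for $\beta<0$. Counting gives, for $u\in\tilde W_0$,
$$\ell(ue^\lambda)=\sum_{\alpha>0}|\langle\lambda,\alpha\rangle+\varepsilon(u\alpha)|,\qquad\text{so}\quad \ell(ue^\lambda)=\ell(u)+|\lambda|\ \text{ if }\lambda\in X^+. \tag{1}$$

A simple affine root has the form $A=(\alpha,m)$ with $m\in\{0,1\}$. We identify $\alpha\in\Pi$ with $(\alpha,0)$. A pinning gives a lift $n_A\in\tilde W$ of the reflection in $A$, and $\ell(wn_A)=\ell(w)\pm1$ according to the sign of $wA$. Every $w$ has a reduced expression $n_{A_1}\cdots n_{A_r}\omega$ with $r=\ell(w)$ and $\ell(\omega)=0$. One can take $A_1=A$ exactly when $w^{-1}A<0$.

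**Relations** [V0, Theorem 1; V1]. We have $\tau_w\tau_{w'}=\tau_{ww'}$, and hence $IwIw'I=Iww'I$, whenever the lengths add. For $A=(\alpha,m)$ simple, put
$$\tau_A=\tau_{n_A},\qquad c_A=\sum_{x\in\mathbb F_q^\times}\tau_{\alpha^\vee(x)},\qquad \tau_A^*=\tau_A-c_A.$$
The quadratic relation is
$$\tau_A\tau_A^*=\tau_A^*\tau_A=q\tau_{n_A^2},\qquad\text{equivalently}\qquad \tau_A^*=q\,\tau_{n_A^{-1}}^{-1}. \tag{2}$$

**Decompositions.** We use $K=\bigsqcup_{u\in\tilde W_0}IuI$ and $G=\bigsqcup_{\mu\in X^+}Kt_\mu K$. In §5 we also use $I=(I\cap U_0^-)T_1U_0$. For $\mu\in X^+$ we have
$$t_\mu^{-1}U_0t_\mu\subset U_0,\qquad t_\mu U_0^-t_\mu^{-1}\subset U_0^-.$$

**The highest weight line** ([CL]; see also [H1, §2]). We have $V^I=V^{U_0}=kv$, and $V$ is spanned by $U_0^-v$.

## 3. Two identities in the Hecke ring

**Lemma 2.** *Let $D$ be a chamber and $\mu\in X$.*

1. *$B_D(\mu)\in\tau_{e^\mu}+\sum_{\ell(w)<|\mu|}\mathbb Z\tau_w$.*
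2. *Let $A=(\alpha,m)$ be a simple affine root with $e^{-\mu}A<0$. Then $B_D(\mu)\in\tau_AH$ if $\alpha$ is negative on $D$, and $B_D(\mu)\in\tau_A^*H$ if $\alpha$ is positive on $D$.*

*Proof.* For $x\in\tilde W$ and $A$ simple, we have $\sigma_{xn_A}=\sigma_x\sigma_{n_A}$ if $xA>0$, and $\sigma_x=\sigma_{xn_A}\sigma_{n_A^{-1}}$ if $xA<0$. By (2),
$$q^{1/2}\sigma_x^{-1}\sigma_{xn_A}=\begin{cases}\tau_A&\text{if }xA>0,\\ \tau_A^*&\text{if }xA<0.\end{cases} \tag{3}$$

Choose $\nu\in D$ such that $\nu+\mu\in D$ and $|\langle\nu,\beta\rangle|\ge2$ for all roots $\beta$. Take a reduced expression $e^\mu=n_{A_1}\cdots n_{A_r}\omega$, and put $x_i=e^\nu n_{A_1}\cdots n_{A_i}$. Telescoping gives
$$B_D(\mu)=q^{r/2}\sigma_{e^\nu}^{-1}\sigma_{e^{\nu+\mu}}
=\bigl(q^{1/2}\sigma_{x_0}^{-1}\sigma_{x_1}\bigr)\cdots\bigl(q^{1/2}\sigma_{x_{r-1}}^{-1}\sigma_{x_r}\bigr)\tau_\omega .$$
By (3), the $i$-th factor is $\tau_{A_i}$ or $\tau_{A_i}-c_{A_i}$. Expanding proves (1) of the lemma, since each $c_{A_i}$ is supported in length $0$.

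For the second assertion take $A_1=A$. The first factor is determined by the sign of $x_0A=(\alpha,m-\langle\nu,\alpha\rangle)$, which is opposite to the sign of $\alpha$ on $D$. ∎

**Lemma 3.** *For $u\in\tilde W_0$ and $\mu\in X$, we have $\tau_uB_{X^+}(\mu)\tau_u^{-1}=B_{uX^+}(u\mu)$.*

*Proof.* Let $\nu\in X^+$. By (1), the lengths add on both sides of $ue^\nu=e^{u\nu}u$. Hence $\tau_u\sigma_{e^\nu}\tau_u^{-1}=\sigma_{e^{u\nu}}$. So the homomorphisms $\mu\mapsto\tau_u\theta_{X^+}(\mu)\tau_u^{-1}$ and $\mu\mapsto\theta_{uX^+}(u\mu)$ agree on $X^+$, which generates $X$. Finally, $|u\mu|=|\mu|$. ∎

Since $z_\lambda$ is central, conjugation fixes it. Therefore
$$z_\lambda=\sum_{\mu\in W_0\lambda}B_D(\mu)\qquad\text{for every chamber }D. \tag{4}$$
This is an identity in $H$, so it also holds in $H_k$.

## 4. Proof of Theorem 1

### Step 1. The homomorphism $R$ exists

The group $I$ acts on $V$ through a finite $p$-group, so there is a nonzero $I$-invariant linear form $l$ on $V$. Consider the $G$-map
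$$j:\operatorname{ind}_K^G\rho\to C_c(I\backslash G,k),\qquad j(\phi)=l\circ\phi .$$
If $j(\phi)=0$, then $l$ vanishes on the $K$-span of each value $\phi(g)$. As $V$ is irreducible, $\phi=0$. Thus $j$ is injective.

Let $z\in H_k$ be central. Left convolution by $z$ is a $G$-endomorphism of $C_c(I\backslash G,k)$. Since $j(f)\in H_k$,
$$z*j(f)=j(f)*z=j(fz).$$
As $f$ generates $\operatorname{ind}_K^G\rho$, this endomorphism preserves the image of $j$. It therefore induces an element $R(z)\in\mathcal H(G,\rho)$, which is determined by $R(z)f=fz$. The map $R$ is an algebra homomorphism because convolution is associative.

### Step 2. The map $\mathcal T$ exists and equals $R\circ b$

If $\alpha\in\Pi_\chi$, then $f\tau_\alpha=0$ by definition.

If $\alpha\in\Pi\setminus\Pi_\chi$, then $f\tau_\alpha^*=0$. When $\chi(\tau_\alpha)\neq0$, this follows from (2), since $q=0$ in $k$. When $\chi(\tau_\alpha)=0$, the character $\chi$ is nontrivial on $\alpha^\vee(\mathbb F_q^\times)$, so $\chi(c_\alpha)=0$ as well.

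Now let $\mu\notin X^+$, and choose $\alpha\in\Pi$ with $\langle\mu,\alpha\rangle<0$. Then $e^{-\mu}(\alpha,0)<0$. By Lemma 2, $B_{D_\chi}(\mu)$ lies in $\tau_\alpha H$ if $\alpha\in\Pi_\chi$, and in $\tau_\alpha^*H$ otherwise. In both cases $fB_{D_\chi}(\mu)=0$.

Only the dominant term of (4) survives, so
$$R(z_\lambda)f=fz_\lambda=fB_{D_\chi}(\lambda)\qquad(\lambda\in X^+).$$
Thus $\mathcal T(\lambda)$ exists and equals $R(z_\lambda)$.

### Step 3. The $\mathcal T(\lambda)$ form a basis of $\mathcal H(G,\rho)$

For $\Psi\in\mathcal H(G,\rho)$, define $\varphi:G\to\operatorname{End}V$ by $\varphi(g)v'=(\Psi f_{v'})(g)$. This function is compactly supported and determines $\Psi$. It satisfies $\varphi(\kappa g\kappa')=\rho(\kappa)\varphi(g)\rho(\kappa')$ for $\kappa,\kappa'\in K$.

Let $t=t_\mu$ with $\mu\in X^+$. For $x\in U_0$,
$$x\,\varphi(t)v=\varphi(t)(t^{-1}xt)v=\varphi(t)v.$$
Hence $\varphi(t)v=a_\mu(\Psi)v$ for a scalar $a_\mu(\Psi)$. For $y\in U_0^-$,
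$$\varphi(t)\,yv=(tyt^{-1})\varphi(t)v.$$
The vectors $yv$ span $V$, so $a_\mu(\Psi)=0$ forces $\varphi(t)=0$. By the Cartan decomposition, the linear map
$$a=(a_\mu)_\mu:\mathcal H(G,\rho)\longrightarrow\bigoplus_{\mu\in X^+}k$$
is injective.

Now take $\Psi=\mathcal T(\lambda)$ and $h=B_{D_\chi}(\lambda)$. Since $f$ is supported on $K$,
$$a_\mu(\mathcal T(\lambda))\,v=(fh)(t_\mu)=\sum_{\kappa\in I\backslash K}h(\kappa t_\mu)\,\kappa^{-1}v .$$
If $\kappa\in IuI$ with $u\in\tilde W_0$, then by (1) the element $\kappa t_\mu$ lies in the double coset $Iue^\mu I$, of length $\ell(u)+|\mu|$.

Suppose that $|\mu|\ge|\lambda|$. By Lemma 2, $h(\kappa t_\mu)=0$ unless $ue^\mu=e^\lambda$. That equality means $\kappa\in I$ and $\mu=\lambda$, and then $h(\kappa t_\mu)=1$. Hence
$$a_\mu(\mathcal T(\lambda))=\delta_{\lambda\mu}\qquad\text{whenever }|\mu|\ge|\lambda|.$$
So the finitely supported vectors $a(\mathcal T(\lambda))$ are unitriangular with respect to length. By induction on length they form a basis of $\bigoplus_{X^+}k$. Since $a$ is injective, the $\mathcal T(\lambda)$ form a basis of $\mathcal H(G,\rho)$.

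### Conclusion

For $\lambda,\mu\in X^+$ we have $|\lambda+\mu|=|\lambda|+|\mu|$. Therefore
$$\mathcal T(\lambda)\mathcal T(\mu)f=fB_{D_\chi}(\lambda)B_{D_\chi}(\mu)=fB_{D_\chi}(\lambda+\mu)=\mathcal T(\lambda+\mu)f,$$
and $\mathcal T$ is an algebra isomorphism. The homomorphism $R$ sends the spanning family $(z_\lambda)$ of $Z_k^\circ$ to the basis $(\mathcal T(\lambda))$, so it is an isomorphism too. Hence so is $b=R^{-1}\circ\mathcal T$. ∎

## 5. Two by-products

This section is not needed for Theorem 1. By definition,
$$B_D(\mu)B_D(\mu')=q^{(|\mu|+|\mu'|-|\mu+\mu'|)/2}B_D(\mu+\mu').$$
The exponent is a nonnegative integer. It vanishes exactly when no root takes strictly opposite signs on $\mu$ and $\mu'$. So in $H_k$,
$$B_D(\mu)B_D(\mu')=\begin{cases}B_D(\mu+\mu')&\text{if $\mu,\mu'$ lie in a common chamber},\\0&\text{otherwise.}\end{cases} \tag{5}$$

### The Satake transform

For $\phi\in(\operatorname{ind}_K^G\rho)^I$ and $\mu\in X$, put
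$$P(\phi)(\mu)=\sum_{x\in U/U_0}\phi(t_\mu x).$$
Herzig's Satake transform [H1] sends $\Psi\in\mathcal H(G,\rho)$ to $\mathcal S(\Psi)=\sum_\mu s_\mu[\mu]\in k[X]$, where $s_\mu v=P(\Psi f)(\mu)$.

The next statement was proved in [O2] when the derived group is simply connected, and in general in [AHV].

**Corollary 4.** *For every split $\mathbf G$, the map $\mathcal S$ is the inverse of $\mathcal T$.*

*Proof.* Let $\nu\in X^+$ and $t=t_\nu$. The Iwahori decomposition gives $ItI=ItU_0$, so
$$\phi\tau_{e^\nu}=\sum_{x\in U_0/t^{-1}U_0t}xt^{-1}\phi.$$
Therefore
$$P(\phi\tau_{e^\nu})(\mu)=\sum_{x\in U/t^{-1}U_0t}\phi(t_\mu xt^{-1})=P(\phi)(\mu-\nu).$$
Take $\nu$ strictly dominant. By (5), $z_\lambda\tau_{e^\nu}=\tau_{e^{\lambda+\nu}}$. Apply both sides to $f$ and evaluate $P$ at $\mu+\nu$. This gives
$$P(fz_\lambda)(\mu)=P(f)(\mu-\lambda)=\delta_{\lambda\mu}v.$$
Hence $\mathcal S(\mathcal T(\lambda))=[\lambda]$. ∎

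### Supersingular modules

A simple right $H_k$-module is *supersingular* if it is killed by every $z_\lambda$ with $|\lambda|>0$.

Let $H_k^{\rm aff}$ be the subalgebra generated by the $\tau_A$ and the $\tau_t$ with $t\in\mathbf T(\mathbb F_q)$. Call a character $\psi$ of $H_k^{\rm aff}$ *exceptional* if all $\psi(\tau_A)$ are nonzero, or if all $\psi(\tau_A^*)$ are nonzero. By (2), these are exactly the twists of the sign character and of the trivial character.

**Corollary 5** ([O1, Theorem 5.14]; see also [V3, HN]). *Suppose the root system is irreducible. A simple $H_k$-module $M$ is supersingular if and only if it contains a non-exceptional character of $H_k^{\rm aff}$.*

*Proof.* Suppose that $0\ne m\in M$ affords a non-exceptional character $\psi$. Since $\psi(\tau_A)\psi(\tau_A^*)=0$, we can partition the simple affine roots into nonempty sets $J$ and $J^*$, with $\psi(\tau_A)=0$ on $J$ and $\psi(\tau_A^*)=0$ on $J^*$.

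Up to scalars, the linear parts of the simple affine roots satisfy only one linear relation, and its coefficients are positive. So there is a chamber $D$ on which those from $J$ are negative and those from $J^*$ are positive. Lemma 2 gives $mB_D(\mu)=0$ whenever $|\mu|>0$. By (4), $M=mH_k$ is supersingular.

Conversely, let $M$ be supersingular. For $\mu\in W_0\lambda$, equations (4) and (5) give $z_\lambda B_D(\mu)=B_D(2\mu)$. So $B_D(2\mu)$ kills $M$ for every $D$ whenever $|\mu|>0$. Take a reduced expression $e^{2\mu}=n_{A_1}\cdots n_{A_r}\omega$. Choosing $D\ni\mu$ and then $D\ni-\mu$ shows that $M$ is killed by both
$$\tau_{e^{2\mu}}=\tau_{A_1}\cdots\tau_{A_r}\tau_\omega\qquad\text{and}\qquad\tau^*_{A_1}\cdots\tau^*_{A_r}\tau_\omega .$$
In particular, $M$ contains no exceptional character.

It remains to find a character in $M$. Chambers are finitely generated monoids. So if $|\nu|$ is large, then $\nu=3\mu+\nu'$ with $\mu,\nu'$ in one chamber and $|\mu|>0$. By (1), for $u\in\tilde W_0$,
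$$\tau_{ue^\nu}=\tau_{ue^{\mu+\nu'}}\,\tau_{e^{2\mu}}.$$
Hence $M\tau_w=0$ once $\ell(w)$ is large.

Choose an eigenvector $m$ for $\mathbf T(\mathbb F_q)$, and choose $w$ of maximal length such that $m'=m\tau_w\neq0$. Then $m'$ is again an eigenvector. If $wA>0$, then $m'\tau_A=0$ by maximality. If $wA<0$, then $\tau_w\in H\tau_A$, so $m'\tau_A^*=0$ and $m'\tau_A=m'c_A\in km'$. Thus $km'$ affords a character of $H_k^{\rm aff}$. ∎

## Appendix. Proof of (Z)

The rank-one computation below goes back to Bernstein and Lusztig (see [L]). We use Lemmas 2 and 3, whose proofs do not depend on (Z). Write $\theta=\theta_{X^+}$.

**Reduction.** To prove centrality, we may replace $\mathbf G$ by the split reductive group $\mathbf G\rtimes\mathbf T_{\rm ad}$. This enlarges $\tilde W$ without changing $\ell$, $n_A$ or $c_A$. By the relations of §2, $H$ embeds in the new Hecke ring, compatibly with $\theta$. The new cocharacter lattice is $X\oplus X_*(\mathbf T_{\rm ad})$. So we may assume that each $\alpha\in\Pi$ admits $\eta\in X^+$ with $\langle\eta,\alpha\rangle=1$.

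**Rank one.** Fix such a pair $\alpha,\eta$, and write
$$s=s_\alpha,\qquad n=n_\alpha,\qquad \sigma=\sigma_n,\qquad c=q^{-1/2}c_\alpha.$$
The element $c$ commutes with $\theta(X)$.

If $s\gamma=\gamma$, then $\sigma$ commutes with $\theta(\gamma)$. For dominant $\gamma$ this follows from Lemma 3. In general, $\gamma$ is a difference of dominant elements fixed by $s$, as one sees by adding a large multiple of $\nu+s\nu$ with $\nu$ strictly dominant.

Put $x=\theta(\eta)$ and $y=\theta(s\eta)$. The coweight $\eta+s\eta=2\eta-\alpha^\vee$ is dominant of length $2|\eta|-2$, and $\ell(e^\eta n)=|\eta|-1$. So the lengths add on both sides of $(e^\eta n)e^\eta=ne^{\eta+s\eta}$. With (3), this gives
$$x(\sigma-c)x=\sigma xy=xy\sigma .$$
Cancel $x$ on the right in one equality, and on the left in the other, to obtain
$$x\sigma-\sigma y=cx=\sigma x-y\sigma .$$
Thus $\sigma$ commutes with $x+y$ as well as $xy$, and hence with every $x^m+y^m$ for $m\ge 0$.

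If $m=\langle\mu,\alpha\rangle>0$, then $\mu-m\eta$ is fixed by $s$, and
$$\theta(\mu)+\theta(s\mu)=\theta(\mu-m\eta)(x^m+y^m).$$
Grouping $W_0\lambda$ into $s$-orbits shows that $z_\lambda$ commutes with $\sigma$.

**Centrality.** It follows that $z_\lambda$ commutes with all $\sigma_u$ for $u\in\tilde W_0$, as well as with $\theta(X)$. Let $w=ue^\mu$ have length at most $1$, and choose $\nu$ with $\nu,\nu+\mu\in X^+$. By (1),
$$\sigma_u\theta(\mu)=\sigma_{we^\nu}\sigma_{e^\nu}^{-1}.$$
By the braid relations, the right side is $\sigma_w$ or $\sigma_{w^{-1}}^{-1}$. Hence $z_\lambda$ commutes with every $\tau_\omega$ of length $0$. For each $A$ it also commutes with $\tau_{n_A}$ or $\tau_{n_A^{-1}}$, and these differ by a factor of length $0$. So $z_\lambda$ is central.

**Basis.** Return to the original group. The $z_\lambda$ are linearly independent by Lemma 2. Let $z=\sum_\mu d_\mu B_{X^+}(\mu)$ be a nonzero element of $Z^\circ$, and let $N$ be the largest $|\mu|$ with $d_\mu\ne0$. By Lemma 3,
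$$z=\sum_\mu d_\mu B_{uX^+}(u\mu)\qquad(u\in\tilde W_0).$$
For $|\mu|=N$, compare the coefficients of $\tau_{e^{u\mu}}$ in the two expressions, using Lemma 2. This gives $d_{u\mu}=d_\mu$. Subtract $\sum_{\lambda\in X^+,\,|\lambda|=N}d_\lambda z_\lambda$ from $z$ and conclude by induction on $N$. ∎

## References

- [AHV] N. Abe, F. Herzig, M.-F. Vignéras, *Inverse Satake isomorphism and change of weight*, arXiv:1805.00244.
- [C] R. Cass, *Central elements in affine mod $p$ Hecke algebras via perverse $\mathbb F_p$-sheaves*, arXiv:2004.00189.
- [CL] R. Carter, G. Lusztig, *Modular representations of finite groups of Lie type*, Proc. London Math. Soc. 32 (1976).
- [G] U. Görtz, *Alcove walks and nearby cycles on affine flag manifolds*, J. Algebraic Combin. 26 (2007), 415–430.
- [Ha] T. Haines, *The combinatorics of Bernstein functions*, Trans. Amer. Math. Soc. 353 (2001).
- [HN] X. He, S. Nie, *Cocenters and representations of pro-$p$ Hecke algebras*, arXiv:1605.03493.
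- [H1] F. Herzig, *A Satake isomorphism in characteristic $p$*, Compos. Math. 147 (2011); arXiv:0910.4570.
- [H2] F. Herzig, *The classification of irreducible admissible mod $p$ representations of a $p$-adic $\mathrm{GL}_n$*, Invent. Math. 186 (2011); arXiv:1005.1713.
- [L] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).
- [O1] R. Ollivier, *Compatibility between Satake and Bernstein isomorphisms in characteristic $p$*, Algebra Number Theory 8 (2014); arXiv:1211.5366.
- [O2] R. Ollivier, *An inverse Satake isomorphism in characteristic $p$*, Selecta Math. 21 (2015); arXiv:1207.5557.
- [S] N. A. Schmidt, *Generic pro-$p$ Hecke algebras*, arXiv:1801.00353.
- [V0] M.-F. Vignéras, *Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\mathbb F}_p$-representations*, Math. Ann. 331 (2005).
- [V1] M.-F. Vignéras, *The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I*, Compos. Math. 152 (2016).
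- [V2] M.-F. Vignéras, *The pro-$p$-Iwahori–Hecke algebra of a reductive $p$-adic group, II*, Münster J. Math. 7 (2014), 363–379.
- [V3] M.-F. Vignéras, *The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III (spherical Hecke algebras and supersingular modules)*, J. Inst. Math. Jussieu 16 (2017), 571–608.
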